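\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[TEO]{Definition}
\newtheorem{REM}[TEO]{Remark}

\newcommand\Oh{{\mathcal O}}
\newcommand\sI{{\mathcal I}}
\newcommand\sJ{{\mathcal J}}
\newcommand\om{\omega}
\newcommand\fie{\varphi}
\newcommand\Ka{\mathbb K}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Sym{\operatorname{Sym}}
\renewcommand\div{\operatorname{div}}

\begin{document}

\title{A short proof of Noether's theorem for 3-connected curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a 3-connected projective Gorenstein curve of arithmetic genus at
least 3 which is not honestly hyperelliptic. Franciosi and Tenni proved that
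the canonical ring of $C$ is generated in degree 1 when $C$ is reduced with
planar singularities or lies on a smooth surface. We give a short proof, which
treats all degrees at once and does not use Clifford's theorem. It is valid in
every characteristic and allows finitely many non-planar points.

\medskip\noindent
{\bf Keywords:} algebraic curve, canonical ring, Noether's theorem, kernel bundle

\medskip\noindent
{\bf Mathematics Subject Classification (2020)} 14H20, 14C20, 14H51
\end{abstract}

\section{Introduction}

Let $C$ be a projective Gorenstein curve, possibly reducible and non reduced,
with dualizing sheaf $\om$. Assume that all but finitely many points of $C$
have embedding dimension at most 2. This holds for every curve on a smooth
surface and for every reduced curve.

In Theorem \ref{noether} we show that
$$R(C,\om)=\bigoplus_{n\geq 0}H^0(C,\om^{\otimes n})$$
is generated in degree 1, provided that $C$ is 3-connected, is not honestly
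hyperelliptic and has $p_a(C)\geq 3$. For smooth curves this is Max Noether's
theorem (see \cite[\S III.2]{ACGH}). For curves on a smooth surface and for
reduced curves with planar singularities it is the main theorem of Franciosi
and Tenni \cite[Thm.~3.3]{FT}. Our purpose is to give it a simpler proof.

\medskip
Before \cite{FT}, the result was known for canonical curves with a simple
$(p_a-2)$-secant (Schreyer \cite{Sch}), for several classes of reduced reducible
curves (Ballico and Brannetti \cite{BB}), and for even 4-connected curves on a
surface (Franciosi \cite{Fr2}). For integral curves, including the non
Gorenstein ones, we refer to \cite{GM} and the references there.

The only earlier proof we know that covers all 3-connected curves on a surface
is the one in \cite{FT}. It first quotes from \cite{Fr1,Ko} that $R(C,\om)$ is
generated in degree at most 2. Then, by a pencil trick for a non invertible
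sheaf and an analysis of extensions, it reduces the statement in degree 2 to
Clifford's theorem for subcanonical clusters, including the case of equality.
That theorem is the main result of a separate paper \cite{FTcliff}, where it is
proved by stratifying clusters according to a splitting index.

\medskip
None of these ingredients is needed here. Besides general tools such as
Riemann--Roch and Serre duality, we only quote from \cite{CFHR}, as \cite{FT}
also does, that $h^0(\Oh_C)=1$ and that $\om$ is very ample.

Let $V=H^0(C,\om)$ and let $M$ be the kernel of $V\otimes\Oh_C\to\om$. The
theorem in degree 2 says that every homomorphism $\fie\colon M\to\Oh_C$ comes
from a linear form on $V$. Such a $\fie$ defines an alternating product $[x,y]$
on $V$, and we study the endomorphism $[x,-]$ for a general $x$. Counting its
rank and nullity shows that a nonzero $\fie$ cannot vanish on a subscheme of
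length 2 (Proposition \ref{vanishing}). This already settles the degrees
$\geq 3$. The Cayley--Hamilton theorem then shows that every $\fie$ does vanish
on such a subscheme, after subtracting a linear form
(Proposition \ref{linear}). Reducible and non reduced curves are handled by a
single device: we take $\fie$ with minimal support, and this support then has
no nonconstant regular functions.

\medskip
The translation of the problem in terms of $M$ is standard; it goes back to
Green and Lazarsfeld \cite{GL,La} and to Paranjape and Ramanan \cite{PR}. The
product $[x,y]$ is a Koszul cocycle in the sense of \cite{Gr}. Attaching a
subcurve to a homomorphism through its annihilator is the idea of automatic
adjunction \cite[Lemma 2.4]{CFHR}. Functions on a hyperplane section which
preserve the space of linear forms are in the spirit of the decompositions of
self-associated schemes in \cite{EP}. Finally, Lemma \ref{subcurves} is a form
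of an estimate from \cite[\S 2.2]{FTcliff}, which extends
\cite[Lemma 1.4]{KM}; we prove it below.

\section{Notation and preliminary results}

The ground field $\Ka$ is algebraically closed, of any characteristic. A
\emph{curve} is a projective Cohen--Macaulay scheme of pure dimension 1, and
$p_a(C)=1-\chi(\Oh_C)$. A \emph{cluster} of degree $r$ is a finite subscheme of
length $r$.

\begin{DEF}
A curve is \emph{generically planar} if its Zariski tangent space has dimension
at most 2 at all but finitely many closed points.
\end{DEF}

From now on $C$ is a generically planar Gorenstein curve, $\om$ is its
dualizing sheaf and $g=p_a(C)$.

At a planar point the local ring of $C$ is a quotient of a regular local ring
of dimension 2. Hence at the generic point of each irreducible component
$\Gamma_i$ the local ring of $C$ is a discrete valuation ring modulo a power
$\pi_i^{n_i}$ of its uniformizer. A subcurve $B\subseteq C$ has no embedded
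points, so it is determined by its generic ideals $(\pi_i^{m_i})$, where
$0\leq m_i\leq n_i$. We write $B=\sum m_i\Gamma_i$ and
$C-B=\sum(n_i-m_i)\Gamma_i$. The degree
$\deg_B\om=\sum m_i\deg_{\Gamma_i}\om$ is additive in $B$, and
$\deg_C\om=2g-2$.

\begin{REM}\label{ideals}
Let $\sJ\subseteq\Oh_C$ be a nonzero ideal sheaf. Locally $\Oh_C/\Ann\sJ$
embeds in a sum of copies of $\Oh_C$, so $\Ann\sJ$ is the ideal of a subcurve
$B=\sum m_i\Gamma_i$. We call $B$ the \emph{support} of $\sJ$. At the generic
point of $\Gamma_i$ we have $\sJ=(\pi_i^{n_i-m_i})\cong\Oh_C/(\pi_i^{m_i})$.
Therefore $\sJ$ is contained in $\sI_{C-B}$ with finite colength, and outside a
finite set it is an invertible $\Oh_B$-module. The same holds for ideal sheaves
on any subcurve of $C$.

In particular $\Ann\sI_B=\sI_{C-B}$ for every subcurve $B$, and Serre duality
gives
$$h^0(\sI_{C-B}\,\om)=\dim\Hom(\Oh_B,\om)=h^1(\Oh_B).$$
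\end{REM}

\begin{DEF}
$C$ is \emph{3-connected} if $\deg_B\om-(2p_a(B)-2)\geq 3$ for every subcurve
$0\neq B\subsetneq C$. (On a smooth surface the left hand side is
$B\cdot(C-B)$.) $C$ is \emph{honestly hyperelliptic} if it has a finite
morphism of degree 2 onto $\mathbb P^1$.
\end{DEF}

\begin{TEO}[{\cite[Thm.~3.3(a) and Thm.~3.6]{CFHR}}]\label{embedding}
A 3-connected Gorenstein curve $C$ has $H^0(\Oh_C)=\Ka$, and either $\om$ is
very ample or $C$ is honestly hyperelliptic.
\end{TEO}

We shall use twice the following observation. If $B$ is a curve with
$H^0(\Oh_B)\neq\Ka$, then the finite $\Ka$-algebra $H^0(\Oh_B)$ is not a
domain, so it contains nonzero elements $f,f'$ with $ff'=0$.

\begin{LEM}\label{subcurves}
Assume that $C$ is 3-connected, and let $0\neq B\subsetneq C$ be a subcurve.
Then $2h^1(\Oh_B)\leq\deg_B\om-1$. Consequently
\begin{equation}\label{two sides}
h^0(\sI_B\,\om)+h^0(\sI_{C-B}\,\om)\leq g-2 .
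\end{equation}
\end{LEM}

\begin{proof}
We use induction on the sum of the multiplicities of $B$. If
$H^0(\Oh_B)=\Ka$, then $h^1(\Oh_B)=p_a(B)$ and the inequality is the definition
of 3-connectedness.

Otherwise take $f,f'$ as above. Let $B_1$ be the support of the ideal
$f\Oh_B$, and put $B_2=B-B_1$. Both are nonzero, because $f\neq 0$ and $f'$
kills $f$. We have $f\Oh_B\cong\Oh_{B_1}$, and by Remark \ref{ideals} the sheaf
$\Oh_B/f\Oh_B$ maps onto $\Oh_{B_2}$ with a kernel of finite length. Thus
$$2h^1(\Oh_B)\leq 2h^1(\Oh_{B_1})+2h^1(\Oh_{B_2})
\leq\deg_{B_1}\om+\deg_{B_2}\om-2=\deg_B\om-2 .$$
To obtain (\ref{two sides}), add the inequalities for $B$ and $C-B$ and use
Remark \ref{ideals}.
\end{proof}

\section{Noether's Theorem}

In this section $C$ is also assumed to be 3-connected and not honestly
hyperelliptic, with $g\geq 3$. By Theorem \ref{embedding} the space
$V=H^0(C,\om)$ has dimension $g$, and $V_Z=H^0(\sI_Z\,\om)$ has dimension
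$g-\deg Z$ for every cluster $Z$ of degree 1 or 2. A general $x\in V$ avoids any
given finite set of points. In particular it is a non zero divisor on every
subcurve, and $\div x$ is a cluster of degree $2g-2$.

Define the vector bundle $M$ by
\begin{equation}\label{kernel}
0\to M\to V\otimes\Oh_C\to\om\to 0 .
\end{equation}
This sequence remains exact on every subscheme of $C$. In particular the fibre
of $M$ at a point $P$ is $V_P$.

Let $\fie\colon M\to\Oh_C$ be a homomorphism, with image $\sJ$. For $x,y\in V$
the tensor $x\otimes y-y\otimes x$ is a global section of
$M\otimes\om\subset V\otimes\om$. Applying $\fie\otimes\mathrm{id}$ to it, we
get a section
$$[x,y]\in H^0(\sJ\om)\subseteq V$$
which is bilinear and alternating in $x,y$. It satisfies
\begin{equation}\label{cocycle}
x\,[y,z]+y\,[z,x]+z\,[x,y]=0\quad\text{in }H^0(\om^{\otimes 2}),
\end{equation}
since the corresponding sum already vanishes in $V\otimes\om^{\otimes 2}$.

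\begin{PROP}\label{vanishing}
Let $Z\subset C$ be a cluster of degree 2. Then $\Hom(M,\sI_Z)=0$.
\end{PROP}

\begin{proof}
Suppose not. Among the nonzero maps $\fie\colon M\to\sI_Z$ choose one whose
image $\sJ$ has minimal support $B$. Then
$$H^0(\Oh_B)=\Ka .$$
Otherwise there are nonzero $f,f'\in H^0(\Oh_B)$ with $ff'=0$. As $\sJ$ is a
faithful $\Oh_B$-module, the map $f\fie\colon M\to\sJ\subseteq\sI_Z$ is well
defined and nonzero. Its image is killed by $f'$, so it has smaller support, a
contradiction.

\medskip
Let $\Sigma\subset B$ be a finite set outside which $\sJ$ is an invertible
$\Oh_B$-module. For $P\in B\setminus\Sigma$, the map $\fie$ induces a surjection
of $V_P$ onto the one-dimensional fibre of $\sJ$ at $P$. The kernels have
dimension $g-2$ and move in a one-dimensional family. So a general $x\in V$ lies
in none of them, and does not vanish at any point of $\Sigma$. Fix such an $x$.
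We claim that
\begin{equation}\label{nullity}
[x,y]=0\quad\Longrightarrow\quad y\in\Ka x+H^0(\sI_B\,\om).
\end{equation}

Let $P\in B$ be a zero of $x$, and choose $z\in V$ with $z(P)\neq 0$. The value
of $x\otimes z-z\otimes x$ at $P$ is $x\otimes z(P)$. By the choice of $x$ and
Nakayama's lemma, $[x,z]$ generates $\sJ\om$ at $P$. Hence $[y,z]=h\,[x,z]$ for
some $h\in\Oh_{C,P}$. If $[x,y]=0$, then (\ref{cocycle}) becomes
$$(y-hx)\,[x,z]=0 .$$
Since $\Ann\sJ=\sI_B$, this means that $y=hx$ on $B$ near $P$. So the rational
function $y/x$ on $B$ is regular at every zero of $x$. It is therefore regular
on all of $B$, hence constant. This proves (\ref{nullity}).

\medskip
The linear map $[x,-]\colon V\to V$ takes values in $H^0(\sJ\om)$, so
(\ref{nullity}) gives
$$g\leq h^0(\sJ\om)+h^0(\sI_B\,\om)+1 .$$
If $B\neq C$, then $\sJ\subseteq\sI_{C-B}$, and the right hand side is at most
$g-1$ by (\ref{two sides}). If $B=C$, then $\sI_B=0$ and
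$h^0(\sJ\om)\leq h^0(\sI_Z\,\om)=g-2$, so it is again at most $g-1$. In both
cases we have a contradiction.
\end{proof}

A linear form $\lambda\in V^{\ast}$ gives a map $V\otimes\Oh_C\to\Oh_C$, whose
restriction to $M$ we denote by $\fie^{\lambda}$. The product associated with
$\fie^\lambda$ is $[x,y]=\lambda(x)y-\lambda(y)x$. Hence $\fie^{\lambda}=0$ only
if $\lambda=0$.

\begin{PROP}\label{linear}
Every homomorphism $\fie\colon M\to\Oh_C$ is equal to $\fie^{\lambda}$ for some
$\lambda\in V^{\ast}$.
\end{PROP}

\begin{proof}
If $x\in V$ vanishes on a cluster $S$, then $x\otimes 1$ is a section of
$M_{|S}$. Let $\fie_S(x)\in H^0(\Oh_S)$ be its image under $\fie$. On $S$ the
section $x\otimes y-y\otimes x$ reduces to $x\otimes y$, so
\begin{equation}\label{restriction}
[x,y]_{|S}=\fie_S(x)\cdot y_{|S}\qquad\text{for every }y\in V.
\end{equation}

Let $C^{\circ}$ be the open set of planar points of $C$. Take a general
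$x\in V$, so that $D=\div x$ is a cluster in $C^{\circ}$, and put $t=\fie_D(x)$.
The image $W$ of $V$ in $H^0(\om_{|D})$ has dimension at most $g-1$, and
$tW\subseteq W$ by (\ref{restriction}). By the Cayley--Hamilton theorem there is
a monic polynomial $p$ of degree at most $g-1$ with $p(t)W=0$. As $W$ generates
$\om_{|D}$, we get $p(t)=0$. Therefore
$$\dim\Ka[t]\leq g-1<2g-2=h^0(\Oh_D),$$
and $t\colon D\to\mathbb A^1$ is not a closed embedding. It must then fail to
separate two points or a tangent vector. In other words, \emph{for a general
$x\in V$ there is a cluster $Z\subset C^{\circ}$ of degree 2 such that
$x\in V_Z$ and $\fie_Z(x)$ is constant.}

\medskip
A cluster of degree 2 is a pair of points, or a point with a tangent direction.
So the Hilbert scheme $T$ of such clusters in $C^{\circ}$ has dimension at
most 2. The linear maps
$$V_Z\longrightarrow H^0(\Oh_Z)/\Ka,\qquad x\longmapsto\fie_Z(x)\bmod\Ka$$
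form a homomorphism from a vector bundle of rank $g-2$ on $T$ to a line bundle.
If none of them were zero, their kernels would sweep out a subset of $V$ of
dimension at most $(g-3)+2<g$. But we have just seen that this subset contains
the general $x$. So there is a single cluster $Z$ of degree 2 such that
$\fie_Z(V_Z)\subseteq\Ka$.

\medskip
Splitting $V_Z$ off $V$ we get $M_{|Z}\cong(V_Z\otimes\Oh_Z)\oplus\Oh_Z$. Hence
the vector space
$$\Lambda=\{\psi\in\Hom(M_{|Z},\Oh_Z)\ :\ \psi(V_Z\otimes 1)\subseteq\Ka\}$$
has dimension $(g-2)+2=g$. It contains $\fie_{|Z}$ and all the
$\fie^{\lambda}_{|Z}$. The linear map $V^{\ast}\to\Lambda$,
$\lambda\mapsto\fie^{\lambda}_{|Z}$, is injective by
Proposition \ref{vanishing}, hence bijective. Thus $\fie-\fie^{\lambda}$
vanishes on $Z$ for some $\lambda$, and Proposition \ref{vanishing} gives
$\fie=\fie^{\lambda}$.
\end{proof}

The main result now follows by duality.

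\begin{TEO}\label{noether}
Let $C$ be a generically planar Gorenstein curve, for instance a projective
curve which is reduced with planar singularities or lies on a smooth surface.
If $C$ is 3-connected, is not honestly hyperelliptic and has $p_a(C)\geq 3$,
then
$$\Sym^nH^0(C,\om)\longrightarrow H^0(C,\om^{\otimes n})$$
is surjective for all $n\geq 0$.
\end{TEO}

\begin{proof}
Since $H^0(\Oh_C)=\Ka$, it is enough to show that
$V\otimes H^0(\om^{\otimes n})\to H^0(\om^{\otimes(n+1)})$ is onto for every
$n\geq 1$. By (\ref{kernel}) this is equivalent to the injectivity of
$H^1(M\otimes\om^{\otimes n})\to V\otimes H^1(\om^{\otimes n})$, and so, by
Serre duality, to the surjectivity of
$$V^{\ast}\otimes H^0(\om^{\otimes(1-n)})\longrightarrow
\Hom(M,\om^{\otimes(1-n)}).$$
For $n=1$ this is Proposition \ref{linear}. For $n\geq 2$ the target is zero.
Indeed, let $\fie\colon M\to\om^{\otimes(1-n)}$ be a homomorphism and let
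$x\in V$ be general. Then $x^{n-1}\fie\colon M\to\Oh_C$ vanishes on $\div x$,
which contains a cluster of degree 2. By Proposition \ref{vanishing} we have
$x^{n-1}\fie=0$, and so $\fie=0$ because $x$ is a non zero divisor.
\end{proof}

\begin{REM}
Apart from Theorem \ref{embedding}, 3-connectedness was used only through
inequality (\ref{two sides}). This inequality cannot be omitted.
In \cite[Example 3.4]{FT} one finds a curve $C=2\Gamma$, with $\Gamma$ smooth of
genus $b\geq 4$ and $p_a(C)=b+4$, whose canonical sheaf is very ample but whose
canonical ring is not generated in degree 1. For $B=\Gamma$ the inequality would
read $2b\leq b+2$, which is false.
\end{REM}

\end{document}
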